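\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\Bset}{\mathcal B}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The $L^1$ norm of Beatty exponential sums]{A uniform asymptotic formula for the $L^1$ norm of exponential sums over Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L^1$ norm of the exponential sum over $\{\lfloor\alpha m+\beta\rfloor\}\cap[1,N]$ up to an error $O(\log N)$, uniformly in $\alpha>1$, in terms of the continued fraction of $\alpha$. For almost every $\alpha$, and for every quadratic irrational, the norm is
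\[
\frac8{\pi^4}(\log N)^2-\frac{16}{\pi^4}\log N\log\log N+O(\log N).
\]
This is also its supremum over all $\alpha$ and $\beta$. For every irrational $\alpha>1$ and every $\beta$, the upper limit of the norm divided by $(\log N)^2$ lies in $[4/\pi^4,8/\pi^4]$, and every value in this interval occurs. The method applies to any function of bounded variation sampled along a rotation. In particular, it shows that the constants $\omega$ and $\Omega$ of Nazarov and Podkorytov are both equal to $4/\pi^2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\e(x)=\exp(2\pi ix)$, $x_+=\max(x,0)$ and $\log_+x=\log\max(x,1)$, and let $\|x\|$ be the distance from $x$ to $\Z$. For $\alpha>1$ and $\beta\in\R$, put $\Bset(\alpha,\beta)=\{\lfloor\alpha m+\beta\rfloor:m\in\N\}$, where $\N=\{1,2,\dots\}$, and
\[
\Lambda_N(\alpha,\beta)=\int_0^1\Bigl|\sum_{\substack{1\le n\le N\\ n\in\Bset(\alpha,\beta)}}\e(n\theta)\Bigr|\,d\theta .
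\]
(For $0<\alpha\le1$ the sum is over an interval of integers.) Throughout, $N\ge3$ is an integer, and
\[
L=\log N,\qquad \lambda=\log\log N .
\]

\subsection{Previous results}
Wooley \cite[Theorem 2.3]{Wooley} proved that $\Lambda_N\ll_{\alpha,\beta}L^2$ when $1/\alpha$ has finite Diophantine type, and asked whether $\Lambda_N\ll_{\alpha,\beta}L$. Chen \cite{Chen} constructed one pair $(\alpha,\beta)$, with $1/\alpha$ of finite type and $\beta=-\alpha/2$, such that $\Lambda_N\gg L^2$ along a sparse sequence of $N$. Alsalem \cite[Proposition 3.22]{Alsalem}, in his work on the inverse Littlewood problem, showed that the answer to Wooley's question is negative for all irrational $\alpha>1$ and all $\beta$.

A closely related integral,
\[
\mathcal I_N(\gamma)=\int_{-\pi}^{\pi}\Bigl|\sum_{0\le n\le N}\{n\gamma\}\exp(inx)\Bigr|\,dx,
\]
is the arithmetic term in the Lebesgue constant of a triangle with a side of slope $\gamma$. Here $\{\cdot\}$ is the fractional part. Nazarov and Podkorytov \cite{NP} proved the following for irrational $\gamma$; we follow the account in \cite[Theorem C]{KL}. The upper limit of $\mathcal I_N/L^2$ lies between two positive constants. The lower limit is zero exactly when $\gamma$ is a Liouville number. There is no limit if the irrationality exponent of $\gamma$ exceeds $2$. Finally, for almost all $\gamma$ the lower and upper limits are constants $0<\omega\le\Omega<\infty$. Whether $\omega=\Omega$ is stated as an open problem in \cite[Remark 2.1]{KL}.

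To our knowledge, no asymptotic formula was known for $\Lambda_N$ or $\mathcal I_N$ at any irrational parameter.

\subsection{New results}
For $\gamma\in\R$, let $a_k$ be the partial quotients and $p_k/q_k$ the convergents of $\gamma$, so that $1=q_0\le q_1<q_2<\cdots$. If $\gamma$ is rational with last denominator $q_s$, we put $q_{s+1}=\infty$ and $1/\infty=0$, and sums over $k$ stop at $s$. Define
\[
\Delta_k=\log_+\frac{\min(q_{k+1},N)}{q_k},\qquad
\varepsilon(q)=1-\frac{\pi}{2q}\cot\frac{\pi}{2q}.
\]
Then $\sum_k\Delta_k=L$ and $0\le\varepsilon(q)\ll q^{-2}$. Put
\[
\mathcal M_N(\gamma)=(L-\lambda)^2-\sum_{k\ge0}(\Delta_k-\lambda)_+^2,
\qquad
\mathcal E_N(\gamma)=2\sum_{k\ge0}\varepsilon(q_k)\,\Delta_k\log_+\frac N{q_{k+1}} .
\]

\begin{theorem}\label{thm:beatty}
For all $\alpha>1$, $\beta\in\R$ and $N\ge3$, with $\gamma=1/\alpha$,
\[
\Lambda_N(\alpha,\beta)=\frac8{\pi^4}\bigl(\mathcal M_N(\gamma)-\mathcal E_N(\gamma)\bigr)+O\bigl(\log N+\sqrt{\beta_+}\,\bigr).
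\]
The implied constant is absolute.
\end{theorem}

The term $\sqrt{\beta_+}$ only accounts for the restriction $m\ge1$. The error $O(\log N)$ cannot be reduced in this uniform statement: for $\alpha=2$ and $\beta=0$ the main term is $O(\lambda)$, while $\Lambda_N\sim4\pi^{-2}L$.

Let $\mu(\alpha)\in[2,\infty]$ denote the irrationality exponent of an irrational number $\alpha$.

\begin{corollary}\label{cor:beatty}
Put $c=8/\pi^4$. In {\rm(i)--(iii)}, let $\alpha>1$ be irrational, $\beta\in\R$ and $\gamma=1/\alpha$.
\begin{enumerate}
\item[(i)] If $\sum_{1\le k\le n}(\log_+(a_k/n))^2=O(n)$, then
\[
\Lambda_N(\alpha,\beta)=c(\log N)^2-2c\log N\log\log N+O_{\alpha,\beta}(\log N).
\]
The hypothesis holds for almost all $\alpha$. It also holds whenever $a_k=O(k)$, for example for quadratic irrationals and for Euler's number.
\item[(ii)] We always have $c/2\le\limsup_{N\to\infty}\Lambda_N/L^2\le c$. Every value in $[c/2,c]$ is attained by some $\alpha$.
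\item[(iii)] With $\mu=\mu(\alpha)$,
\[
\frac{2c}{\mu}\le\liminf_{N\to\infty}\frac{\Lambda_N}{L^2}\le\frac{(2\mu-3)c}{(\mu-1)^2},
\]
where both bounds are $0$ if $\mu=\infty$. The ratio $\Lambda_N/L^2$ converges if and only if $\mu=2$, and its limit is then $c$.
\item[(iv)] $\displaystyle\sup_{\alpha>1,\ \beta\in\R}\Lambda_N(\alpha,\beta)=c(\log N)^2-2c\log N\log\log N+O(\log N)$.
\end{enumerate}
\end{corollary}

Part (ii) extends Chen's lower bound from one pair $(\alpha,\beta)$ to every pair with $\alpha$ irrational, with the best possible constant. Part (iii) shows that $\Lambda_N\asymp L^2$ for \emph{all} large $N$ whenever Wooley's finite type hypothesis holds. By Roth's theorem it also gives $\Lambda_N\sim cL^2$ for every irrational algebraic $\alpha>1$. Part (iv) is Wooley's upper bound with no Diophantine hypothesis and with two sharp terms.

We deduce these results from a more general theorem. For $t\ge1$, let
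\[
q(t)=q_k,\qquad Q(t)=q_{k+1}\qquad\text{when }q_k\le t<q_{k+1},
\]
and define
\[
W(t)=\log_+\frac{N}{\max(Q(t),\,tL)} .
\]
The function $W$ is nonincreasing, satisfies $0\le W\le L$, and vanishes for $t\ge N$. For a $1$-periodic function $f$, let $\Var f$ be its pointwise total variation over a closed period, and let $\widehat f(h)=\int_0^1f(x)\e(-hx)\,dx$.

\begin{theorem}\label{thm:general}
Let $f:\R\to\mathbb C$ be $1$-periodic with $V=\sup|f|+\Var f<\infty$. For all $\gamma\in\R$ and $N\ge3$,
\[
\int_0^1\Bigl|\sum_{n=1}^Nf(n\gamma)\e(n\theta)\Bigr|\,d\theta
=\frac4{\pi^2}\sum_{h\ne0}|\widehat f(h)|\,W(|h|)+O(V\log N).
\]
The implied constant is absolute.
\end{theorem}

\begin{corollary}\label{cor:NP}
Uniformly for $\gamma\in\R$,
\begin{equation}\label{eq:NP}
\mathcal I_N(\gamma)=\frac4{\pi^2}\mathcal M_N(\gamma)+O(\log N).
\end{equation}
Parts {\rm(i)--(iii)} of Corollary~\ref{cor:beatty} hold for $\mathcal I_N(\gamma)$, for every irrational $\gamma$, with $c=4/\pi^2$. In particular $\omega=\Omega=4/\pi^2$.
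\end{corollary}

\subsection{The method}
As in \cite{Wooley}, the Fourier series of $f$ expresses the sum as a superposition of Dirichlet kernels with peaks at the points $-h\gamma$. We keep only the part of the $h$th kernel within distance about $1/\max(Q(|h|),|h|L)$ of its peak. The retained parts overlap so little that their norms add, up to $O(L)$. The discarded parts are too large to be estimated one at a time. We instead return to their coefficients and sum by parts over a Littlewood--Paley decomposition of $f$, which shows that their sum has norm $O(L)$. The factor $L$ in the cutoff balances these two errors, and it produces the term $\log N\log\log N$.

The fact that $\mathcal I_N$ is concentrated on a set of small measure is already in \cite{NP}; see the survey \cite[\S5]{Lif}. Our proofs use none of the results quoted above.

\section{Preliminaries}

Implied constants are absolute in Sections 2--4. We use the following standard facts \cite[Chapter X]{HW}. If $p/q=p_k/q_k$ and $Q=q_{k+1}$, then $\gcd(p,q)=1$ and
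\begin{equation}\label{eq:cf}
\frac1{2Q}\le|q\gamma-p|\le\frac1Q,\qquad
\|m\gamma\|\ge\frac1{2Q}\quad(0<|m|<Q).
\end{equation}
Also $q_{k+2}\ge2q_k$. Hence $\sum_{k\ge i}1/q_k\ll1/q_i$, and only $O(L)$ denominators are at most $N$.

For a summable sequence $b=(b_n)_{n\in\Z}$, put
\[
\|b\|_A=\int_0^1\Bigl|\sum_nb_n\e(n\theta)\Bigr|\,d\theta .
\]
By Cauchy--Schwarz and Parseval, $\|b\|_A\le(\sum|b_n|^2)^{1/2}$. For a $1$-periodic function $g$ and a finite set $I\subset\Z$, let $g[I]$ denote the sequence $n\mapsto g(n\gamma)\ind_I(n)$.

Part (a) of the next lemma is the Denjoy--Koksma inequality.

\begin{lemma}\label{lem:bv}
Let $g$ be $1$-periodic and of bounded variation. Let $q=q_k<\infty$ and $Q=q_{k+1}$, and let $I$ be a finite interval of integers.
\begin{enumerate}
\item[(a)] If $\#I=q$, then $\bigl|\sum_{n\in I}g(n\gamma)-q\int_0^1g\bigr|\le\Var g$.
\item[(b)] $\sum_{n\in I}|g(n\gamma)|\le(1+\#I/q)(\Var g+q\|g\|_1)$.
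\item[(c)] If $\#I\le Q$, then $\|g[I]\|_A\ll(\Var g+q\|g\|_1)\log(2+\#I/q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After translating $g$, we may suppose that $I$ starts at $0$. Put $p=p_k$ and $\eta=\gamma-p/q$. For $0\le r<q$, let $Y_r$ be the closed interval with endpoints $rp/q$ and $(rp\pm1)/q$, where the sign is that of $\eta$ (either sign if $\eta=0$). These intervals tile $\R/\Z$, so
\[
\sum_r\Var_{Y_r}g=\Var g,\qquad \sum_r\int_{Y_r}|g|=\|g\|_1 .
\]
For $x\in Y_r$ we have
\begin{equation}\label{eq:osc}
\Bigl|g(x)-q\int_{Y_r}g\Bigr|\le\Var_{Y_r}g .
\end{equation}
If $0\le n<Q$ and $n\equiv r\pmod q$, then $n\gamma\equiv rp/q+n\eta\pmod 1$, and $rp/q+n\eta\in Y_r$ by \eqref{eq:cf}. Summing \eqref{eq:osc} over $n=r\in[0,q)$ gives (a). For (b), cover $I$ by blocks of length $q$ and apply (a) to $|g|$.

For (c), fix $r$ and let $b_m=g((r+qm)\gamma)$ for those $m$ with $r+qm\in I$. This sequence has at most $1+\#I/q$ terms. The points $rp/q+(r+qm)\eta$ move monotonically in $Y_r$, so
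\[
\max_m|b_m|+\sum_m|b_{m+1}-b_m|\le q\int_{Y_r}|g|+2\Var_{Y_r}g .
\]
A Dirichlet kernel with $M$ terms has $L^1$ norm $O(\log(1+M))$. Partial summation therefore gives
\[
\int_0^1\Bigl|\sum_mb_m\e((r+qm)\theta)\Bigr|\,d\theta
\ll\Bigl(q\int_{Y_r}|g|+\Var_{Y_r}g\Bigr)\log(2+\#I/q).
\]
Now sum over $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

We may assume $V=1$. Then $|\widehat f(h)|\ll1/|h|$ for $h\ne0$. Put $S(\theta)=\sum_{n=1}^Nf(n\gamma)\e(n\theta)$.

\subsection{The decomposition}
Fix a smooth even function $\varphi:\R\to[0,1]$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-\frac12,\frac12]$, and vanishes outside $(-1,1)$. Write $\varphi(y)=\int_\R\kappa(t)\e(ty)\,dt$. Then $\kappa$ is a Schwartz function with $\int\kappa=1$. For $j\ge0$ let
\[
g_j(x)=f(x)-\sum_h\varphi(h/2^j)\widehat f(h)\e(hx)
=\int_\R\kappa(t)\bigl(f(x)-f(x+2^{-j}t)\bigr)\,dt .
\]
Since $\|f-f(\cdot+u)\|_1\le|u|\Var f$, we have
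\begin{equation}\label{eq:g}
\sup|g_j|+\Var g_j\ll1,\qquad\|g_j\|_1\ll2^{-j}.
\end{equation}
Note that $g_0=f-\widehat f(0)$. Put
\[
f_j(x)=g_j(x)-g_{j+1}(x)=\sum_h\psi_j(h)\widehat f(h)\e(hx),\qquad
\psi_j(h)=\varphi(h/2^{j+1})-\varphi(h/2^j).
\]
The weights $\psi_j(h)$ are nonnegative and vanish unless $2^{j-1}<|h|<2^{j+1}$. For every integer $h\ne0$ we have $\sum_{j\ge0}\psi_j(h)=1$.

Define
\[
u_j=q(2^{j+3}),\qquad U_j=Q(2^{j+3}),\qquad R_j=\max(4U_j,\,2^jL).
\]
Thus $u_j$ and $U_j$ are consecutive denominators with $u_j\le2^{j+3}<U_j$, and $R_j$ is nondecreasing. Let $J$ be the least $j\ge0$ with $R_j>N$. Then $J\ll L$, and
\begin{equation}\label{eq:LP}
f=\widehat f(0)+\sum_{0\le j<J}f_j+g_J .
\end{equation}

For $4\le R\le N$, let $K_R$ be the $1$-periodic function given by
\begin{equation}\label{eq:K}
K_R(y)=\varphi(Ry)\int_0^N\e(sy)\,ds=\varphi(Ry)\,\e(Ny/2)\,\frac{\sin\pi Ny}{\pi y}
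\qquad(|y|\le\tfrac12).
\end{equation}
For all real $y$, the middle expression equals $\int_\R\chi_R(s)\e(sy)\,ds$, where
\[
\chi_R(s)=\int_\R\kappa(t)\ind_{(tR,\,N+tR]}(s)\,dt
\]
is a Schwartz function. By Poisson summation, $K_R(y)=\sum_{n\in\Z}\chi_R(n)\e(ny)$. Our approximation to $S$ is
\begin{equation}\label{eq:G}
G(\theta)=\sum_{j<J}\sum_{n\in\Z}f_j(n\gamma)\chi_{R_j}(n)\e(n\theta)=\sum_{h\ne0}G_h(\theta),
\end{equation}
where
\[
G_h(\theta)=\widehat f(h)\sum_{j<J}\psi_j(h)K_{R_j}(\theta+h\gamma).
\]
Theorem~\ref{thm:general} follows by combining Propositions~\ref{prop:rem}, \ref{prop:overlap} and \ref{prop:mass} below.

\subsection{The discarded part}
Call $j$ \emph{regular} if $R_j=2^jL$, and \emph{irregular} otherwise. For irregular $j$ we have $R_j=4U_j$.

\begin{lemma}\label{lem:tail}
Let $j\ge0$ and $\tau\ge1$, and let $I$ be an interval of integers with $\#I\le\tau\min(R_j,N)$.
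\begin{enumerate}
\item[(a)] If $j$ is regular, then $\sum_{n\in I}|g_j(n\gamma)|^2\ll\tau L$.
\item[(b)] If $j$ is irregular, then $\|g_j[I]\|_A\ll\tau\log\bigl(2+\min(U_j,N)/u_j\bigr)$.
\end{enumerate}
In both cases $\|g_j[I]\|_A\ll\tau L$.
\end{lemma}

\begin{proof}
(a) Here $2^j<U_j\le R_j<\infty$. By \eqref{eq:g} and Lemma~\ref{lem:bv}(b) with $q=U_j$,
\[
\sum_{n\in I}|g_j(n\gamma)|^2\ll\sum_{n\in I}|g_j(n\gamma)|
\ll\frac{\tau R_j}{U_j}\cdot\frac{U_j}{2^j}=\tau L .
\]
(b) Split $I$ into $O(\tau)$ intervals of length at most $\min(U_j,N)$. Apply Lemma~\ref{lem:bv}(c) to each with $q=u_j$ and $Q=U_j$. By \eqref{eq:g}, $\Var g_j+u_j\|g_j\|_1\ll1$.
\end{proof}

\begin{proposition}\label{prop:rem}
$\|S-G\|_1\ll L$.
\end{proposition}

\begin{proof}
By \eqref{eq:LP} and \eqref{eq:G}, the $n$th Fourier coefficient of $S-G$ is
\begin{equation}\label{eq:coef}
\bigl(\widehat f(0)+g_J(n\gamma)\bigr)\ind_{(0,N]}(n)
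+\int_\R\kappa(t)\sum_{j<J}f_j(n\gamma)\bigl(\ind_{(0,N]}-\ind_{(tR_j,\,N+tR_j]}\bigr)(n)\,dt .
\end{equation}
The first term has $A$-norm $O(L)$, by the bound for the Dirichlet kernel and Lemma~\ref{lem:tail} with $j=J$. If $J=0$ we are done, so assume $J\ge1$.

For $t\in\R$, $b\in\{0,N\}$ and $j<J$, let $I_j(b,t)$ be the set of integers $n$ with
\[
\min(b,\,b+tR_j)<n\le\max(b,\,b+tR_j).
\]
On $\Z$ we have
\[
\ind_{(0,N]}-\ind_{(tR_j,\,N+tR_j]}=\sgn(t)\bigl(\ind_{I_j(0,t)}-\ind_{I_j(N,t)}\bigr).
\]
Fix $b$ and $t$, and write $I_j=I_j(b,t)$ and $\tau=1+|t|$. Since $\int(1+|t|)|\kappa(t)|\,dt<\infty$, it is enough to prove that
\begin{equation}\label{eq:edge}
\Bigl\|\sum_{j<J}f_j[I_j]\Bigr\|_A\ll\tau L .
\end{equation}

The intervals $I_j$ increase with $j$ on one side only, and $\#I_j\le\tau R_j\le\tau N$. Put $I_{-1}=\varnothing$ and $X_j=I_j\setminus I_{j-1}$. The $X_j$ are pairwise disjoint intervals. Summation by parts gives
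\[
\sum_{j<J}f_j[I_j]=\sum_{j<J}g_j[X_j]-g_J[I_{J-1}].
\]
The last term has norm $O(\tau L)$ by Lemma~\ref{lem:tail}. By disjointness and Lemma~\ref{lem:tail}(a),
\[
\Bigl\|\sum_{\substack{j<J\\ j\text{ regular}}}g_j[X_j]\Bigr\|_A
\le\Bigl(\sum_{\substack{j<J\\ j\text{ regular}}}\sum_{n\in X_j}|g_j(n\gamma)|^2\Bigr)^{1/2}
\ll(J\tau L)^{1/2}\ll\tau L .
\]
If $j\ge1$ and $X_j\ne\varnothing$, then $R_j>R_{j-1}$. So the irregular indices $j<J$ with $X_j\ne\varnothing$ have pairwise distinct values $U_j=R_j/4\le N$. By Lemma~\ref{lem:tail}(b), their total contribution is
\[
\ll\tau\sum_{k:\ q_{k+1}\le N}\log\frac{3q_{k+1}}{q_k}\ll\tau L,
\]
because the sum has $O(L)$ terms and telescopes. This proves \eqref{eq:edge}.
\end{proof}

\subsection{The overlap between peaks}

\begin{proposition}\label{prop:overlap}
$\|G\|_1=\sum_{h\ne0}\|G_h\|_1+O(L)$.
\end{proposition}

\begin{proof}
For finitely many complex numbers $z_h$, isolating one of largest modulus shows that
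\[
0\le\sum_h|z_h|-\Bigl|\sum_hz_h\Bigr|\le\sum_{h\ne h'}\min(|z_h|,|z_{h'}|),
\]
where the last sum is over ordered pairs. For $j<J$ and $|h|<2^{j+1}$, put
\[
B_{j,h}(\theta)=\frac{2^{-j}}{\|\theta+h\gamma\|}\quad\text{if }0<\|\theta+h\gamma\|<\frac1{R_j},
\]
and put $B_{j,h}(\theta)=0$ in all other cases. By \eqref{eq:K}, $|G_h|\ll\sum_jB_{j,h}$ almost everywhere. On nonnegative numbers, $\min$ is subadditive in each variable. It therefore suffices to show that
\begin{equation}\label{eq:T}
\sum_{0\le i\le j<J}T_{ij}\ll L,\qquad\text{where}\quad
T_{ij}=\sum_{h\ne h'}\int_0^1\min(B_{i,h},B_{j,h'})\,d\theta .
\end{equation}

Fix $i\le j<J$. Write $q=u_j$ and $Q=U_j$, and let $p/q$ be the corresponding convergent. Let $h\ne h'$ satisfy $|h|<2^{i+1}$ and $|h'|<2^{j+1}$, and put $m=|h-h'|$ and $d=\|m\gamma\|$. Then $0<m<2^{j+2}<Q/2$, so \eqref{eq:cf} gives
\[
d\ge\frac1{2Q}\ge\frac2{R_j}.
\]
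Wherever $B_{j,h'}(\theta)\ne0$, we therefore have
\begin{equation}\label{eq:sep}
\|\theta+h\gamma\|>d-1/R_j\ge d/2 .
\end{equation}
So the pair $(h,h')$ contributes only if $d<2/R_i$. This is impossible if $U_i=Q$, since then $2/R_i\le1/(2Q)$. We may thus assume that $U_i<Q$, and hence that
\begin{equation}\label{eq:iq}
2^i<U_i\le q .
\end{equation}

By \eqref{eq:sep} and the inequality $\min(x,y)\le\sqrt{xy}$,
\[
\int_0^1\min(B_{i,h},B_{j,h'})\,d\theta
\ll\frac1{(2^{i+j}d)^{1/2}}\int_0^{1/R_j}\frac{dy}{\sqrt y}
\ll\frac1{(2^{i+j}R_jd)^{1/2}} .
\]
Each $m$ arises from $O(2^i)$ pairs $(h,h')$. Hence
\begin{equation}\label{eq:Tij}
T_{ij}\ll\Bigl(\frac{2^i}{2^jR_j}\Bigr)^{1/2}
\sum_{\substack{0<m<2^{j+2}\\ \|m\gamma\|<2/R_i}}\|m\gamma\|^{-1/2}.
\end{equation}

Suppose first that $q\nmid m$. Then $\|mp/q\|=r/q$ for an integer $r\ge1$. Since $m<Q/2$, we have $|m\gamma-mp/q|<1/(2q)$, so $\|m\gamma\|\ge r/(2q)$. In particular $r<4q/R_i$. Each $r$ corresponds to at most two residue classes modulo $q$, and so to $O(2^j/q)$ values of $m$, because $q\le2^{j+3}$. These $m$ contribute to the sum in \eqref{eq:Tij} an amount
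\[
\ll\frac{2^j}q\sum_{1\le r<4q/R_i}\Bigl(\frac qr\Bigr)^{1/2}\ll\frac{2^j}{R_i^{1/2}} .
\]

Now suppose that $m=sq$. Then $s|q\gamma-p|\le s/Q<1/2$, so $\|m\gamma\|=s|q\gamma-p|\ge s/(2Q)$. These $m$ contribute
\[
\ll\sum_{1\le s<2^{j+2}/q}\Bigl(\frac Qs\Bigr)^{1/2}\ll\Bigl(\frac{2^jQ}q\Bigr)^{1/2}.
\]

Substituting in \eqref{eq:Tij} and using the definitions of $R_i$ and $R_j$, we get
\[
T_{ij}\ll\Bigl(\frac{2^i}{R_i}\cdot\frac{2^j}{R_j}\Bigr)^{1/2}
+\Bigl(\frac{2^i}q\cdot\frac Q{R_j}\Bigr)^{1/2}
\le\frac1L+\Bigl(\frac{2^i}q\Bigr)^{1/2}.
\]
For fixed $j$, the last term has sum $O(1)$ over the $i$ satisfying \eqref{eq:iq}. The sum in \eqref{eq:T} is therefore $\ll J^2/L+J\ll L$.
\end{proof}

\subsection{The mass of the peaks}

\begin{proposition}\label{prop:mass}
$\displaystyle\sum_{h\ne0}\|G_h\|_1=\frac4{\pi^2}\sum_{h\ne0}|\widehat f(h)|W(|h|)+O(L)$.
\end{proposition}

\begin{proof}
For $j<J$ we have $2^{j+1}<U_j<N$. So both $G_h$ and $W(|h|)$ vanish when $|h|>N$. By \eqref{eq:K}, the numbers $K_R(y)$ for fixed $y$ are nonnegative multiples of one complex number. Hence
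\[
\|G_h\|_1=|\widehat f(h)|\sum_{j<J}\psi_j(h)\|K_{R_j}\|_1 .
\]
Since $|\sin\pi x|$ is periodic with mean $2/\pi$, for $4\le R\le N$ we have
\[
\|K_R\|_1=\frac2\pi\int_0^{N/R}\frac{|\sin\pi x|}x\,dx+O(1)=\frac4{\pi^2}\log\frac NR+O(1).
\]
For $j\ge J$ we have $\log_+(N/R_j)=0$, and for every $j\ge0$ we have $\log_+(N/R_j)=W(2^{j+3})+O(1)$. If $\psi_j(h)\ne0$, then $|h|<2^{j+3}<16|h|$. Since $W$ is nonincreasing and $\sum_j\psi_j(h)=1$, it follows that
\[
\|G_h\|_1=\frac4{\pi^2}|\widehat f(h)|W(|h|)+O\Bigl(\frac{1+W(|h|)-W(16|h|)}{|h|}\Bigr).
\]
The errors for $0<|h|\le N$ have sum $O(L)$, because
\[
\sum_{h\ge1}\frac{W(h)-W(16h)}h\le\sum_{i\ge0}\bigl(W(2^i)-W(2^{i+5})\bigr)\le5L .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:general}.

\section{Evaluation of the main term}

Put $\ell_k=\log q_k$ and $v_k=\int_{q_k}^{q_{k+1}}W(t)\,dt/t$. Since $W(t)/t$ is nonincreasing,
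\begin{equation}\label{eq:sumint}
\sum_{q_k\le h<q_{k+1}}\frac{W(h)}h=v_k+O(L/q_k).
\end{equation}

\begin{lemma}\label{lem:v}
We have $2\sum_kv_k=\mathcal M_N(\gamma)$ and $2\sum_k\varepsilon(q_k)v_k=\mathcal E_N(\gamma)+O(\lambda^2)$.
\end{lemma}

\begin{proof}
If $x=\log t\in[\ell_k,\ell_{k+1})$, then
\[
W(t)=\bigl(L-\max(\ell_{k+1},x+\lambda)\bigr)_+
=(L-\lambda-x)_+-\bigl(\min(\ell_{k+1},L)-\lambda-x\bigr)_+ .
\]
The first term on the right has integral $\frac12(L-\lambda)^2$ over $x\ge0$. The second has integral $\frac12(\Delta_k-\lambda)_+^2$ over $[\ell_k,\ell_{k+1})$. This proves the first identity.

If $q_{k+1}\ge N$, then $v_k=0$. Otherwise $W(t)=\log(N/q_{k+1})$ for $q_k\le t\le q_{k+1}/L$, and these two quantities differ by at most $\lambda$ on the rest of $[q_k,q_{k+1})$. In both cases $v_k=\Delta_k\log_+(N/q_{k+1})+O(\lambda^2)$. The second assertion follows because $\sum_k\varepsilon(q_k)\ll1$.
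\end{proof}

\begin{proof}[Proof of \eqref{eq:NP}]
For $f(x)=\{x\}$ we have $|\widehat f(h)|=1/(2\pi|h|)$ when $h\ne0$. Theorem~\ref{thm:general}, \eqref{eq:sumint} and Lemma~\ref{lem:v} give
\[
\frac{\mathcal I_N(\gamma)}{2\pi}=\frac4{\pi^3}\sum_{h\ge1}\frac{W(h)}h+O(L)=\frac2{\pi^3}\mathcal M_N(\gamma)+O(L).\qedhere
\]
\end{proof}

For Beatty sequences we must also average the factor $|\sin\pi h\gamma|$. Put
\[
\sigma(q)=\frac1q\sum_{r=0}^{q-1}\sin\frac{\pi r}q=\frac1q\cot\frac\pi{2q}=\frac2\pi\bigl(1-\varepsilon(q)\bigr).
\]

\begin{lemma}\label{lem:sine}
$\displaystyle\sum_{h\ge1}\frac{|\sin\pi h\gamma|}hW(h)=\sum_k\sigma(q_k)v_k+O(L)$.
\end{lemma}

\begin{proof}
Fix $k$. Write $p/q=p_k/q_k$, $Q=q_{k+1}$ and $C_k=1+\sum_{i<k}q_{i+1}/q_i$, and put $z_h=|\sin\pi h\gamma|-\sigma(q)$.

By the greedy algorithm, an interval of fewer than $q$ integers splits into at most $C_k$ blocks whose lengths lie in $\{q_0,\dots,q_{k-1}\}$. Apply Lemma~\ref{lem:bv}(a) to each block and use $\sigma(q)=2/\pi+O(q^{-2})$. This shows that the sum of $z_h$ over such an interval is $O(C_k)$.

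For $1\le h\le H$ we have $|\sin\pi h\gamma|=|\sin(\pi hp/q)|+O(H/(qQ))$. So the sum of $z_h$ over $q$ consecutive integers in $[1,H]$ is $O(H/Q)$. Together these two bounds give
\[
\sum_{q\le h\le H}z_h\ll C_k+\frac{H^2}{qQ}\qquad(H\ge q).
\]
By partial summation, $\sum_{q\le h\le H}z_h/h\ll C_k/q$ for $q\le H<Q$. Since $W$ is monotone and $0\le W\le L$, a second partial summation gives
\[
\sum_{q\le h<Q}\frac{z_hW(h)}h\ll\frac{LC_k}{q}.
\]
Now sum over $k$, using \eqref{eq:sumint} and
\[
\sum_k\frac{C_k}{q_k}=\sum_k\frac1{q_k}+\sum_{i<k}\frac{q_{i+1}}{q_iq_k}\ll\sum_i\frac1{q_i}\ll1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beatty}]
An integer $n$ equals $\lfloor\alpha m+\beta\rfloor$ if and only if $0\le m-\gamma(n-\beta)<\gamma$. Such an $m\in\Z$ exists if and only if $f(n\gamma)=1$, where $f$ is the indicator of the set of $x$ with $\{\gamma\beta-x\}<\gamma$. The integers $m\le0$ produce at most $\beta_+$ positive values of $n$. By Cauchy--Schwarz and Parseval, removing these changes the norm by at most $\sqrt{\beta_+}$.

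The function $f$ is the indicator of an arc of length $\gamma$. So $V=3$, and $|\widehat f(h)|=|\sin\pi h\gamma|/(\pi|h|)$ for $h\ne0$. By Theorem~\ref{thm:general} and Lemma~\ref{lem:sine},
\[
\Lambda_N(\alpha,\beta)=\frac8{\pi^3}\sum_k\sigma(q_k)v_k+O\bigl(L+\sqrt{\beta_+}\bigr)
=\frac{16}{\pi^4}\sum_k\bigl(1-\varepsilon(q_k)\bigr)v_k+O\bigl(L+\sqrt{\beta_+}\bigr).
\]
Lemma~\ref{lem:v} and the bound $\lambda^2\ll L$ finish the proof.
\end{proof}

\section{Proofs of the corollaries}

In the proofs of (i)--(iii), $\gamma$ is a fixed irrational number, and implied constants may depend on $\gamma$ and $\beta$.

\begin{proof}[Proof of Corollary~\ref{cor:beatty}{\rm(i)}]
Choose an integer $n\asymp L$ with $q_n\ge N$. Then $\Delta_k=0$ for $k\ge n$. For $k<n$ we have $\Delta_k\le\log(2a_{k+1})$, so
\[
(\Delta_k-\lambda)_+\le\log_+(a_{k+1}/n)+O(1).
\]
The hypothesis now gives $\mathcal M_N=L^2-2L\lambda+O(L)$. It also implies $\log a_k\ll\sqrt k$. Hence $\sum_k\Delta_k/q_k^2\ll1$ and $\mathcal E_N\ll L$. The formula follows from Theorem~\ref{thm:beatty}.

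The hypothesis clearly holds if $a_k=O(k)$. The function $(\log a_1)^2$ is integrable with respect to Gauss measure. So the ergodic theorem for the Gauss map gives $\sum_{k\le n}(\log a_k)^2=O(n)$ for almost every $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beatty}{\rm(ii)} and {\rm(iii)}]
For any fixed $K$ we have $\mathcal E_N\le O_K(L)+O(L^2/q_K^2)$, because $\sum_k\Delta_k=L$. Thus $\mathcal E_N=o(L^2)$. Also $0\le\Delta_k^2-(\Delta_k-\lambda)_+^2\le2\lambda\Delta_k$. Theorem~\ref{thm:beatty} therefore gives
\begin{equation}\label{eq:Phi}
\Lambda_N=c\,\Phi(L)+o(L^2),\qquad\Phi(L)=L^2-\sum_k\Delta_k^2 .
\end{equation}
Here the $\Delta_k$ are the lengths of the pieces into which the points $\ell_k$ cut $[0,L]$, which makes sense for every real $L>0$. Explicitly,
\begin{equation}\label{eq:affine}
\Phi(L)=2\ell_kL-\ell_k^2-\sum_{i<k}(\ell_{i+1}-\ell_i)^2\qquad(\ell_k\le L\le\ell_{k+1}).
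\end{equation}
So $\Phi$ is continuous and piecewise affine, with slope between $0$ and $2L$. Consequently the upper and lower limits of $\Phi(L)/L^2$ are the same along real $L$ as along $L=\log N$.

\smallskip
\emph{The upper limit.} Clearly $\Phi(L)\le L^2$. If $L=2\ell_k$, then the midpoint of $[0,L]$ is a cut point, so $\Phi(L)\ge L^2/2$. This proves the bounds in (ii).

Given $w\in(1,\infty]$, choose $\gamma\in(0,1)$ with $\ell_{k+1}/\ell_k\to w$. One can take $a_{k+1}=\lceil q_k^{w-1}\rceil$, or $a_{k+1}=q_k^k$ if $w=\infty$. We use the identity
\begin{equation}\label{eq:ab}
(b-a)^2=\frac{1-a/b}{1+a/b}\,(b^2-a^2)\qquad(0<a\le b).
\end{equation}
It shows that the sum in \eqref{eq:affine} is $\bigl(\frac{1-1/w}{1+1/w}+o(1)\bigr)\ell_k^2$. Hence
\begin{equation}\label{eq:profile}
\frac{\Phi(L)}{L^2}=2x-\frac{2x^2}{1+1/w}+o(1),\qquad x=\frac{\ell_k}L\in\Bigl[\frac{\ell_k}{\ell_{k+1}},1\Bigr].
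\end{equation}
The quadratic has maximum $\frac12(1+1/w)$, attained at $x=\frac12(1+1/w)\in(1/w,1)$. So every value in $[c/2,c)$ occurs as the upper limit of $\Lambda_N/L^2$. The value $c$ occurs by (i).

\smallskip
\emph{The lower limit.} Now let $\gamma$ be any irrational number and put $w=\limsup\ell_{k+1}/\ell_k$. It is a standard consequence of \eqref{eq:cf} that $\mu(\gamma)=1+w$, and $\mu(\alpha)=\mu(\gamma)$. If $w<w'<\infty$, then $\ell_{k+1}\le w'\ell_k$ for all large $k$. Applying \eqref{eq:ab} to the pieces of $[0,L]$ gives
\[
\sum_k\Delta_k^2\le\frac{w'-1}{w'+1}L^2+O_{w'}(1).
\]
So $\liminf\Phi(L)/L^2\ge2/(w+1)=2/\mu$. At $L=\ell_{k+1}$ we have $\Phi(L)/L^2\le1-(1-\ell_k/\ell_{k+1})^2$. Therefore
\[
\liminf\frac{\Phi(L)}{L^2}\le1-\Bigl(1-\frac1w\Bigr)^2=\frac{2\mu-3}{(\mu-1)^2}.
\]

\emph{Convergence.} If $\mu=2$, the bounds above give $\Phi(L)/L^2\to1$. If $\mu>2$, there is $\delta>0$ such that $\ell_{k+1}\ge(1+2\delta)\ell_k$ for infinitely many $k$. For these $k$, \eqref{eq:affine} gives
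\[
\Phi(\ell_k)-2\Phi((1+\delta)\ell_k)+\Phi((1+2\delta)\ell_k)=0 .
\]
If $\Phi(L)/L^2$ had a limit $\rho$, dividing by $\ell_k^2$ would give $2\delta^2\rho=0$. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beatty}{\rm(iv)}]
We have $\mathcal M_N\le(L-\lambda)^2$ and $\mathcal E_N\ge0$. So Theorem~\ref{thm:beatty} gives
\[
\Lambda_N(\alpha,\beta)\le c(L-\lambda)^2+O(L),
\]
uniformly for $\alpha>1$ and $\beta<1$. If $\beta\ge1$ and $b=\lfloor\beta\rfloor$, then translation gives $\Lambda_N(\alpha,\beta)=\Lambda_{N-b}(\alpha,\beta-b)$ when $N-b\ge3$, and otherwise $\Lambda_N(\alpha,\beta)\le2$. Since $L-\lambda$ increases with $N$, the same upper bound holds. The matching lower bound follows from (i) with $\alpha=\sqrt2$ and $\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NP}]
Formula \eqref{eq:NP} was proved in Section 4. The proofs of (i)--(iii) apply with \eqref{eq:NP} in place of Theorem~\ref{thm:beatty} and with $\mathcal E_N$ omitted. By (i), $\mathcal I_N(\gamma)/L^2\to4/\pi^2$ for almost every $\gamma$.
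\end{proof}

\begin{remark}
Chen's example \cite{Chen} has $a_{2r+1}=8q_{2r}$ and $a_{2r+2}=2$. Thus $\ell_{2r+1}=2\ell_{2r}+O(1)$ and $\ell_{2r+2}=\ell_{2r+1}+O(1)$. Deleting the cut points $\ell_{2r+1}$ changes $\Phi(L)$ by $O(L)$, so \eqref{eq:profile} applies with $w=2$ to the remaining ones. Along Chen's sequence $N=q_{2r}^2$ we obtain $\Lambda_N\sim\frac{16}{3\pi^4}(\log N)^2$. The constant $16/(3\pi^4)$ is in fact the lower limit of $\Lambda_N/(\log N)^2$ for this $\alpha$, and the upper limit is $6/\pi^4$.
\end{remark}

\end{document}
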